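\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title{Scheduling under the SINR Model: Full Throughput with Per-Link Backlog Independent of the Network Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study link scheduling in a single-hop wireless network under the SINR model, with arbitrary channel gains and an arbitrary interference graph whose neighborhoods have size at most $\Delta$. We show that, at any load below capacity, every link can be given a backlog guarantee that holds at all times and does not depend on the number of links, without any knowledge of the traffic. Let $\epsilon$ be the slack of the arrival rates in the rate region. For independent random arrivals, we give a policy that keeps the expected backlog of each link at $O(\epsilon^{-2}\log\Delta)$. We prove a matching lower bound for all policies. Since $O(1/\epsilon)$ is achievable with known rates, learning the rates changes the heavy-traffic exponent from one to two. For adversarial arrivals with burst size $\sigma$, we show that every packet can be delivered within $O(\Delta^3/\epsilon^2+\sigma/\epsilon)$ slots. Further, every rate vector with slack $\epsilon$ is supported by a periodic schedule with period $O(\Delta^3/\epsilon^2)$ and service lag $O(\Delta^3/\epsilon)$, and these two exponents of $\epsilon$ are optimal. No geometric or growth assumption is made on the network.
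\end{abstract}

\section{Introduction}

Maximum-weight scheduling \cite{TE} and adaptive CSMA \cite{JW} support all arrival rates in the interior of the rate region. However, their general guarantees on backlog and convergence time deteriorate with the number of links $N$. Interference is local, so it is natural to ask for guarantees that depend only on the size of a neighborhood.

Swamy, Ganti and Jagannathan \cite{SGJ} pursued this goal under the SINR model. Given target service rates, they estimate the CSMA fugacities from optimization problems posed on single neighborhoods, and they identify the outcome with the Bethe approximation. The cost of their method at a link does not grow with $N$. On the other hand, the method needs the target rates as an input, and it does not guarantee that they are met.

This leaves a more basic question, which concerns all scheduling policies. \emph{If neighborhoods are bounded, can every link have a backlog bounded independently of $N$, from the first slot onwards, at every load below capacity?} We answer it affirmatively in two scenarios. Below, $\Delta$ bounds the neighborhood size, and $\epsilon$ is the amount by which all the rates can be raised without leaving the rate region.
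\begin{itemize}
\item The arrivals are random, with unknown rates. Then the best possible size-independent bound on the expected backlog of a link is $\Theta(\epsilon^{-2}\log \Delta)$ (Theorems \ref{thm_upper} and \ref{thm_lower}).
\item The arrivals are chosen by an adversary, subject to a burst constraint. Then every packet meets a deterministic deadline that is independent of $N$ (Theorem \ref{thm_delay}).
\end{itemize}

The earlier size-independent results that we know of relax this question in some way. Maximum-weight scheduling has bounded delay when the delay is averaged over the whole network \cite{KSGL,LJM}, but this gives no such bound for a given link. With known rates, drawing schedules independently from a suitable distribution bounds each expected backlog \cite{KSGL}. The CSMA scheme of \cite{Lee} gives per-link bounds in steady state. Graph partitioning \cite{SR,SS} relies on a geometric, tree-like or slowly growing topology, and it fails on expanders. The per-session bounds of \cite{Pei} lose an approximation factor in throughput. Finite-time minimax bounds are known for the total backlog \cite{LTX}, and the transient cost of learning service rates is studied in \cite{FLW}. For the worst link of a general network with unknown rates, the standard exponential Lyapunov argument gives $O(\epsilon^{-1}\log N)$. We show that this growth in $N$ can be stopped, and we find the level at which it stops.

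For deterministic guarantees, stability under adversarial arrivals is proved in \cite{AJS}, and regular schedules with deadlines are constructed in \cite{JM}. Near the boundary of a general rate region, random sampling gives frames of $O(\epsilon^{-2}\log N)$ slots \cite{Alt}. In wired routing, Leighton, Maggs and Rao \cite{LMR} removed a similar logarithm with the Lov\'asz local lemma. That argument does not apply here, since a distribution supporting the rates may strongly correlate distant links. We remove the logarithm by a different method.

Our policy for random arrivals corrects the empirical rates through capacity tests on balls of doubling radius. Its analysis uses the multiscale decomposition of sparse noise from fault-tolerant computation \cite{Gacs,BH}. Our deterministic schedules come from repeated halving, a device of discrepancy theory \cite{LSV}. Here each link chooses its own half of the slots, and neighbors must nearly agree. We obtain these choices from a maximum principle, which combines the projected Gaussian walk of \cite{LM} with a second-order optimality argument in the spirit of \cite{MMMO}.

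Like maximum-weight scheduling, our policies are centralized and solve problems that are NP-hard in general; see \cite{STT} for the computational barriers to low delay. Our results determine what the interference constraints themselves permit.

Section \ref{sec_model} sets up the model. Section \ref{sec_alg} presents the rate estimation algorithm, and Section \ref{sec_random} bounds the resulting backlog. Section \ref{sec_conflict} proves the matching lower bound. Section \ref{sec_reg} treats adversarial arrivals, and Section \ref{sec_conc} concludes.

\section{Model and Preliminaries}\label{sec_model}

Time is slotted, and $\N$ is a set of $N$ links. The links are the vertices of an undirected \emph{interference graph} $G$. The set $\N_i$ consists of link $i$ and its neighbors. We assume $|\N_i|\le\Delta$ for all $i$, where $\Delta\ge2$. Distances are measured in $G$, and $\Ball(i,R)$ is the set of links within distance $R$ of $i$. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

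\emph{Interference model:} A schedule is a vector $x\in\{0,1\}^{\N}$. The SINR of link $i$ is
\[
\frac{P_ih_{ii}}{w+\sum_{j\in\N_i\setminus\{i\}}P_jh_{ji}x_j},
\]
where $w>0$ is the noise power, and the powers $P_j$ and gains $h_{ji}$ are arbitrary nonnegative numbers. A schedule is \emph{feasible} if every active link meets a given SINR threshold, and $\I$ is the set of feasible schedules. This includes the path-loss model with a close-in radius used in \cite{SGJ}. With large cross gains it also includes the \emph{conflict graph model}, in which $\I$ consists of the independent sets of $G$. Our upper bounds use only the following evident property.
\begin{itemize}
\item[(L)] Let $x$ be a schedule. Suppose that for each active link $i$ there is $x'\in\I$ with $x'_i=1$ and $x_j\le x'_j$ for all $j\in\N_i$. Then $x\in\I$.
\end{itemize}

\emph{Rate region:} The rate region $\Lambda$ is the convex hull of $\I$. By (L), if $0\le y'\le y$ and $y\in\Lambda$, then $y'\in\Lambda$. A vector $s\ge0$ has \emph{slack} $\epsilon>0$ if $s+\epsilon\one\in\Lambda$. If every link is feasible on its own, a proper coloring of $G$ shows that $\one/\Delta\in\Lambda$. In that case every point of $(1-\epsilon)\Lambda$ has slack $\epsilon/\Delta$.

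\emph{Queues:} Let $A_i(t)$ be the number of arrivals at link $i$ in slot $t$. Packets are served in order of arrival, and the backlog obeys
\[
Q_i(0)=0,\qquad Q_i(t)=\big(Q_i(t-1)+A_i(t)-x_i(t)\big)^+ .
\]
A \emph{policy} knows the network. It chooses $x(t)\in\I$ from the arrivals up to slot $t$ and its own randomness.

\emph{Traffic models:} Under \emph{random traffic} with rates $s$, the $A_i(t)$ are Bernoulli with means $s_i$, independently over links and slots. Traffic is \emph{$(\sigma,\epsilon)$-regulated} if for every interval $J$ of slots there is a vector $s$ with slack $\epsilon$ such that
\begin{equation}\label{eq_reg}
\sum_{t\in J}A_i(t)\le |J|s_i+\sigma,\qquad i\in\N .
\end{equation}
Here $s$ may depend on $J$, so the rates may change over time.

\emph{Hoeffding's bounds \cite{Hoe}:} If $\xi$ takes values in an interval of length $\ell$, then $\E e^{\theta(\xi-\E\xi)}\le e^{\theta^2\ell^2/8}$. The average of $m$ independent $[0,1]$-valued variables exceeds its mean by $\eta$ with probability at most $e^{-2\eta^2m}$, and the same holds for the lower tail.

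\section{The multiscale capacity tests}\label{sec_alg}

After $m$ slots, the scheduler sees the empirical rates $a_i=m^{-1}\sum_{t\le m}A_i(t)$. When $N$ is large, many of them are badly wrong, and $a$ need not be close to $\Lambda$. We have to find a point of $\Lambda$ that is, for each link separately, unlikely to give that link too little.

Call a real vector $d$ \emph{supportable on} $U\subseteq\N$ if some $z\in\Lambda$ has $z_u\ge d_u$ for all $u\in U$. This depends only on the subnetwork $U$. For single neighborhoods, it is akin to membership in the local capacity regions of \cite{SGJ}. Tests of any fixed radius cannot certify membership in $\Lambda$: on a conflict graph of large girth, $\one/2$ passes them all, however small the independence ratio is. We therefore test at all scales. For an integer $r\ge1$ and $k\ge0$, let
\[
\rho_k=r(k+1)^2,\qquad R_k=60r2^k,\qquad \delta_k=\sum_{l<k}\frac1{\rho_l}<\frac2r .
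\]
Let $k^*$ be the first $k$ with $R_k\ge N$, and let $\mathcal G$ be the set of multiples of $1/r$ in $[-1,1]$. Each link $j$ keeps a number $g_j$, which is the surplus over $a_j$ that it still claims.

\noindent\rule[0.5ex]{\linewidth}{0.5pt}
\textbf{Algorithm 1:} Multiscale rate estimation\\
\noindent\rule[0.5ex]{\linewidth}{0.5pt}
\emph{Input:} $a\in[0,1]^{\N}$ and $r$; \quad \emph{Output:} $y$.
\begin{enumerate}
\item Set $g_j^0=1$ for all $j$.
\item For $k=0,\dots,k^*$, each link $j$ finds the largest $\theta\in\mathcal G$ for which
\[
\big(a_u+\min(g_u^k,\theta)-\delta_k\big)_{u}\quad\text{is supportable on }\Ball(j,R_k).
\]
It calls this value $\theta_j^k$ and sets $g_j^{k+1}=\min(g_j^k,\theta_j^k)$.
\item Output $y_j=\big(a_j+g_j^{k^*+1}-2/r\big)^+$.
\end{enumerate}
\noindent\rule[0.5ex]{\linewidth}{0.5pt}

\emph{Feasibility:} Step 2 is well defined, since $\theta=-1$ always passes. At stage $k^*$ every ball is a connected component, so $\theta_j^{k^*}$ is constant on components. Hence $y$ is supportable on each component. By (L), feasible schedules for different components can be combined. Thus $y\in\Lambda$ for every input.

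\emph{The scheduling policy:} Put $\omega_m=(m^{-1}\ln\Delta)^{1/3}$. Let $y(m)$ be the output of Algorithm 1 on the empirical rates of the first $m$ slots, with $r=\lceil1/\omega_m\rceil$, and let $y(0)=0$. In slot $m+1$, the policy draws a fresh random feasible schedule with mean $y(m)$. It uses neither $s$ nor $\epsilon$.

\emph{Computational complexity:} The algorithm makes $O(rN(k^*+1))$ membership tests in $\Lambda$. By the equivalence of optimization and separation \cite{GLS}, these tests and the decomposition of $y$ into schedules take polynomial time, given an oracle for maximum-weight schedules.

\section{Backlog under random traffic}\label{sec_random}

The analysis rests on two facts. A small cluster of wrong estimates can be repaired at a small cost to its surroundings. Also, a given link is unlikely to be close to a large cluster.

\subsection{Repairing clusters of wrong estimates}

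The first lemma is the familiar cut at a random radius.

\begin{lemma}\label{lem_patch}
Let $y,z\in\Lambda$, let $C\subseteq\N$ be nonempty, and let $C^+$ be the set of links within an integer distance $\rho\ge1$ of $C$. There is $y'\in\Lambda$ such that $y'=z$ on $C$, $y'=y$ outside $C^+$, and $y'_u\ge\min(y_u,z_u)-1/\rho$ for all $u$.
\end{lemma}
\begin{proof}
Draw feasible schedules $X$ and $Z$ with means $y$ and $z$. Independently, draw $h$ uniformly from $\{1,\dots,\rho\}$. Links at distance less than $h$ from $C$ follow $Z$, links at distance $h$ are silent, and all others follow $X$. No link that follows $Z$ is adjacent to one that follows $X$, so the schedule is feasible by (L). Take $y'$ to be its mean.
\end{proof}

Fix $s$ with slack $\epsilon$, and fix $\eta\in(0,1)$. Let $B_0=\{u:a_u>s_u+\eta\}$. Given $B_k$, join two of its links if their distance is at most $2\rho_k$, and call the resulting connected classes the \emph{$k$-clusters}. Let $B_{k+1}$ be the union of the $k$-clusters with at least $2^{k+1}$ links. The other $k$-clusters are called \emph{small}.

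\begin{lemma}\label{lem_tree}
Every $k$-cluster $C$ has $|C|\ge2^k$. Further, there is a tree with vertex set $C$ whose total length, in the distance of $G$, is at most $24r|C|$.
\end{lemma}
\begin{proof}
Since $\rho_k$ increases, $C$ is a union of $(k-1)$-clusters of size at least $2^k$ each; for $k=0$, take singletons. These at most $2^{-k}|C|$ pieces can be joined into a tree by connections of length at most $2\rho_k$. By induction, the total length is at most $|C|\sum_{l\le k}2\rho_l2^{-l}$. Finally, $\sum_{l\ge0}(l+1)^22^{-l}=12$.
\end{proof}

\begin{lemma}\label{lem_inv}
If $\Ball(i,R_k)\cap B_k=\emptyset$ for all $k\le k^*$, then $y_i\ge a_i+\epsilon-\eta-3/r$.
\end{lemma}
\begin{proof}
Let $\bar\theta$ be the largest element of $\mathcal G$ that is at most $\epsilon-\eta$. Put $d^k_u=a_u+\min(g^k_u,\bar\theta)$, which is nonincreasing in $k$. We claim that
\begin{equation}\label{eq_inv}
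d^k-\delta_k\one\ \text{ is supportable on }\ \N\setminus B_k,\qquad 0\le k\le k^* .
\end{equation}
For $k=0$, the vector $s+\epsilon\one$ is a witness.

Suppose that $v\in\Lambda$ is a witness for $k$. Let $C$ be a small $k$-cluster, and let $C^+$ be its $\rho_k$-neighborhood. By Lemma \ref{lem_tree}, any two links of $C^+$ are within distance $48r2^k+2\rho_k\le R_k$. Choose $j\in C^+$ with the largest $\theta_j^k$. The test passed at $j$ gives $z\in\Lambda$ such that, for all $u\in C^+$,
\[
z_u\ge a_u+\min(g_u^k,\theta_j^k)-\delta_k\ge a_u+g_u^{k+1}-\delta_k\ge d_u^{k+1}-\delta_k .
\]
Distinct $k$-clusters are more than $2\rho_k$ apart. So the sets $C^+$ are disjoint, and $C^+\cap B_k=C$. Starting from $v$, apply Lemma \ref{lem_patch} with $\rho=\rho_k$ to each small cluster in turn. The resulting point of $\Lambda$ is at least $d^{k+1}_u-\delta_k-1/\rho_k$ at every $u\notin B_{k+1}$. This proves \eqref{eq_inv}.

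If $\Ball(i,R_k)$ misses $B_k$, then \eqref{eq_inv} says that $\bar\theta$ passes the test of link $i$ at stage $k$. If this happens at all stages, then $g_i^{k^*+1}\ge\bar\theta\ge\epsilon-\eta-1/r$.
\end{proof}

\subsection{Accuracy of the estimate and the backlog bound}

\begin{theorem}\label{thm_est}
Consider random traffic whose rates $s$ have slack $\epsilon$. For every link $i$, every $m\ge1$ and every $\eta\ge21\omega_m$,
\[
\P\big(y_i(m)<s_i+\epsilon-3\eta\big)\le3e^{-\eta^2m}.
\]
\end{theorem}
\begin{proof}
We may assume $\eta<1/3$, as the event is empty otherwise. Then $1/\omega_m\le r\le2/\omega_m$. It follows that $3/r\le\eta$ and
\begin{equation}\label{eq_budget}
220\,r\ln\Delta\le440\,\omega_m^2m\le\eta^2m .
\end{equation}
Suppose that $\Ball(i,R_k)$ meets a $k$-cluster $C$, and let $n=|C|$. By Lemma \ref{lem_tree}, $R_k\le60rn$. By walking from $i$ to $C$ and then around its tree, we visit all of $C$ within $108rn$ steps. Allowing pauses, there are at most $\Delta^{108rn}$ walks of that length from $i$. Each contains at most $2^{108rn+1}$ sets of links. So $C$ belongs to a fixed family of at most $\Delta^{220rn}$ sets of size $n$, and this family does not depend on $k$.

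By independence across links, a given set of size $n$ lies in $B_0$ with probability at most $e^{-2\eta^2mn}$. By \eqref{eq_budget}, the hypothesis of Lemma \ref{lem_inv} fails with probability at most $\sum_{n\ge1}e^{-\eta^2mn}\le2e^{-\eta^2m}$. Also $\P(a_i<s_i-\eta)\le e^{-\eta^2m}$. Outside these two events, $y_i(m)\ge s_i+\epsilon-2\eta-3/r\ge s_i+\epsilon-3\eta$.
\end{proof}

\begin{theorem}\label{thm_upper}
Consider random traffic whose rates have slack $\epsilon$. Under the policy of Section \ref{sec_alg}, every link $i$ satisfies
\[
\sup_{t\ge0}\E Q_i(t)=O\Big(\frac{\log\Delta}{\epsilon^2}\Big)
\qquad\text{and}\qquad
\limsup_{t\to\infty}\E Q_i(t)\le\frac4\epsilon .
\]
\end{theorem}
\begin{proof}
We separate the fluctuations from the estimation error. Let
\[
\xi(t)=(A_i(t)-s_i)-\big(x_i(t)-y_i(t-1)\big)-\epsilon/2,\qquad D_m=\big(s_i+\epsilon/2-y_i(m)\big)^+ .
\]
Define $W(0)=0$ and $W(t)=(W(t-1)+\xi(t))^+$. Since $A_i(t)-x_i(t)\le\xi(t)+D_{t-1}$,
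\begin{equation}\label{eq_lindley}
Q_i(t)\le\max_{0\le u\le t}\sum_{l=u+1}^t\big(\xi(l)+D_{l-1}\big)\le W(t)+\sum_{m\ge0}D_m .
\end{equation}

\emph{Step 1: Fluctuations.} Given the past, $\xi(t)$ has mean $-\epsilon/2$ and lies in an interval of length $2$. With $\theta=\epsilon/2$, the conditional mean of $e^{\theta\xi(t)}$ is thus at most $e^{-\epsilon^2/8}\le1-\epsilon^2/9$. The function $\phi(v)=e^{\theta v}-\theta v$ is minimized at $0$, so $\phi(v^+)\le\phi(v)$. Therefore
\[
\E\phi(W(t))\le(1-\epsilon^2/9)\,\E\phi(W(t-1))+\epsilon^2/4 ,
\]
which gives $\E\phi(W(t))\le9/4$. As $\phi(v)\ge1+\theta^2v^2/2$ for $v\ge0$, we obtain $\E W(t)\le4/\epsilon$.

\emph{Step 2: Estimation error.} For all $m\ge1$, Theorem \ref{thm_est} gives
\[
\E D_m\le63\omega_m+\int_0^\infty3e^{-u^2m/9}\,du=O(\omega_m).
\]
Let $m_0=\lceil126^3\epsilon^{-3}\ln\Delta\rceil$. Together with $D_0\le1$, this yields
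\[
\sum_{m<m_0}\E D_m=O\big((\ln\Delta)^{1/3}m_0^{2/3}\big)=O(\epsilon^{-2}\log\Delta).
\]
For $m\ge m_0$ we have $\epsilon/6\ge21\omega_m$. Taking $\eta=\epsilon/6+u/3$ in Theorem \ref{thm_est}, we get
\begin{equation}\label{eq_tail}
\P(D_m>u)\le3e^{-\epsilon^2m/36}e^{-u\epsilon m/9},\qquad u\ge0 .
\end{equation}
Hence $\sum_{m\ge m_0}\E D_m\le\frac{27}{\epsilon m_0}\cdot\frac{36}{\epsilon^2}\le1$. The first claim now follows from \eqref{eq_lindley}.

\emph{Step 3: Large times.} By \eqref{eq_tail} and the Borel--Cantelli lemma, only finitely many $D_m$ are nonzero. By the strong law for bounded martingale differences, $\sum_{l\le t}\xi(l)\to-\infty$. The first inequality in \eqref{eq_lindley} then shows that, almost surely, $Q_i(t)\le W(t)$ for all large $t$. Since $(Q_i(t)-W(t))^+\le\sum_mD_m$, dominated convergence gives the second claim.
\end{proof}

\section{Special case - Conflict graph model}\label{sec_conflict}

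If $s$ and $\epsilon$ are known, one can draw schedules with mean $s+\epsilon\one$. Step 1 above then gives $\E Q_i(t)\le4/\epsilon$ at all times. We now show that, with unknown rates, the larger bound of Theorem \ref{thm_upper} is optimal in both parameters, even for conflict graphs.

\begin{theorem}\label{thm_lower}
For every integer $\Delta\ge6$ and every $0<\epsilon\le1/2000$, there are a conflict graph with $|\N_i|\le\Delta$ and a time $T$ with the following property. For every policy, there are a rate vector with slack $\epsilon$ and a link $i$ such that, under random traffic with these rates,
\[
\E Q_i(T)=\Omega\big(\epsilon^{-2}\log\Delta\big).
\]
\end{theorem}

The network below has two operating modes. A rate increase of order $\epsilon$ at a single hidden link determines which mode is needed. There are $\Delta^{\Theta(1/\epsilon)}$ candidates for this link, so it stays hidden for about $\epsilon^{-3}\log\Delta$ slots.

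\emph{Construction:} Choose an integer $n$ with $\kappa:=2^{-n}\in[200\epsilon,400\epsilon)$. In this section, $r=1/\kappa\ge5$ and $b=\Delta-2\ge4$. Start with five links $X_0,X_1,Y_0,Y_1,Z$ and the edges $X_0X_1$, $ZY_0$, $ZY_1$. Make each of $X_0,X_1,Y_0,Y_1$ the root of a complete $b$-ary tree of depth $2r$.

For each \emph{side} $\beta\in\{0,1\}$, pair the leaves below $Y_\beta$ with the leaves below $X_\beta$. To each such pair $(u_0,v_0)$, attach its own \emph{ladder}. For $0\le k<n$, the ladder has new links $w_k,p_k,q_k,u_{k+1},v_{k+1}$, with adjacencies
\[
u_{k+1}\sim u_k,w_k,v_k;\qquad p_k\sim u_k,w_k,v_{k+1};\qquad q_k\sim w_k,v_k,v_{k+1}.
\]
It ends in a \emph{probe} link $\ell$ adjacent to $u_n$ and $v_n$. Each side has $b^{2r}$ probes, and all neighborhoods have size at most $\Delta$.

Define nominal rates $\nu$ to be $2/3$ at $Z$, at the probes and at the tree links of odd depth, and $1/3$ elsewhere. Let $s^\circ$ equal $\nu-\epsilon-\kappa/3$ at the probes, and $\nu-\epsilon$ elsewhere. For a probe $\ell$, obtain $s^\ell$ from $s^\circ$ by raising the rate of $\ell$ by $\kappa/3$.

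\begin{lemma}\label{lem_feas}
Every $s^\ell$ has slack $\epsilon$.
\end{lemma}
\begin{proof}
We assign subsets of $[0,1)$ to the links so that neighbors receive disjoint sets. Their measures then form a point of $\Lambda$. Let $\ell$ be on side $\beta$. Give $[0,\frac13)$ to $X_0$ and $[\frac13,\frac23)$ to $X_1$. Give the set of $X_\beta$ to both $Y_0$ and $Y_1$, and its complement to $Z$. Every other tree link gets the complement of its parent's set.

Suppose that $u_k,v_k$ have sets $U,V$ of measure $1/3$, and let $e_k=|U\setminus V|$. Give $w_k$ the set $W$ made of $U\cap V$, half of $U\setminus V$ and half of $V\setminus U$. Give $u_{k+1}$ a set $U'$ of measure $1/3$ disjoint from $U\cup V$. Give $v_{k+1}$ a set $V'$ made of measure $1/3-e_k/2$ from $U'$ and measure $e_k/2$ from $W$. Then $U\cup W\cup V'$ and $W\cup V\cup V'$ have measure $2/3$. Give their complements to $p_k$ and $q_k$.

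All these links get their nominal rates, and $e_{k+1}=e_k/2$. The probe can therefore be given measure $2/3-\kappa e_0$. On side $\beta$ we have $e_0=0$, and on the other side $e_0=1/3$. So the measures dominate $s^\ell+\epsilon\one$.
\end{proof}

In the next lemma, the name of a link also denotes its activity in a schedule $x\in\I$. Put
\[
M_\beta(x)=X_\beta Y_\beta+Z/2-2/3 .
\]
At most one of $X_0Y_0$, $X_1Y_1$ and $Z$ equals $1$. Hence
\begin{equation}\label{eq_M}
-2/3\le M_\beta\le1/3,\qquad M_0+M_1\le-1/3 .
\end{equation}

\begin{lemma}\label{lem_dual}
For each probe $\ell$ on side $\beta$, there are weights $\lambda_j\ge0$ with $\sum_j\lambda_j\le13$, vanishing at all other probes, such that
\[
\sum_j\lambda_j(x_j-\nu_j)\le\kappa M_\beta(x),\qquad x\in\I .
\]
\end{lemma}
\begin{proof}
In the ladder of $\ell$, the adjacencies imply
\[
\max(u_k,w_k)+p_k+u_{k+1}v_{k+1}\le1,\qquad \max(w_k,v_k)+q_k+u_{k+1}v_{k+1}\le1 .
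\]
For binary variables, $\max(u,w)+\max(w,v)\ge u+v+w-uv$. Put $o_k=u_kv_k-1/3$, and for $k<n$ put $S_k=u_k+v_k+w_k+p_k+q_k-5/3$. Adding the two inequalities gives $S_k\le o_k-2o_{k+1}$. At the probe, $S_n:=\ell+u_n+v_n-4/3\le o_n$. By telescoping,
\begin{equation}\label{eq_ladder}
\sum_{k=0}^n2^kS_k\le u_0v_0-1/3 .
\end{equation}

Let $Y_\beta=f_0,f_1,\dots,f_{2r}=u_0$ be the tree path, and let $\Pi=\sum_{l=0}^{r-1}(f_{2l}+f_{2l+1}-1)$. Each summand is $0$ or $-1$. If $\Pi=0$ and $u_0=1$, the activities alternate along the path, so $Y_\beta=1$. Define $\Pi'$ in the same way for the path from $X_\beta$ to $v_0$. Then $u_0v_0+\Pi+\Pi'\le X_\beta Y_\beta$. With \eqref{eq_ladder}, this gives
\[
\kappa\Big(\sum_{k=0}^n2^kS_k+\Pi+\Pi'+\frac{Z-2/3}2\Big)\le\kappa M_\beta .
\]
The left side has the required form, with total weight at most $8+4r\kappa+\kappa/2\le13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
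Let $T=\lfloor2r\kappa^{-2}\ln b\rfloor$, so that $\epsilon T=\Omega(\epsilon^{-2}\log\Delta)$. Write $\P_\ell$ and $\P_\circ$ for the laws of the first $T$ slots under $s^\ell$ and $s^\circ$. Suppose that some policy has $\E_\ell Q_j(T)\le\epsilon T$ for all probes $\ell$ and links $j$.

Under $s^\ell$, each link with positive weight in Lemma \ref{lem_dual} has arrival rate $\nu_j-\epsilon$. It must then be scheduled in an expected fraction at least $\nu_j-2\epsilon$ of the $T$ slots. Let $\bar M_\beta=T^{-1}\sum_{t\le T}M_\beta(x(t))$. For every probe $\ell$ on side $\beta$, Lemma \ref{lem_dual} gives
\begin{equation}\label{eq_forced}
\E_\ell\bar M_\beta\ge-26\epsilon/\kappa\ge-0.13 .
\end{equation}

We now use the second moment method for mixtures \cite{IS}. Under $\P_\circ$, the likelihood ratios $d\P_\ell/d\P_\circ$ are independent, since they depend on the arrivals at different links. Each has mean $1$. With $p=2/3-\kappa/3-\epsilon\in[1/3,2/3]$, each has second moment
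\[
\Big(1+\frac{(\kappa/3)^2}{p(1-p)}\Big)^T\le e^{\kappa^2T/2}\le b^r .
\]
Their average over the $b^{2r}$ probes of one side thus has variance at most $b^{-r}$. So the average of the corresponding laws $\P_\ell$ is within total variation distance $b^{-r/2}/2\le1/64$ of $\P_\circ$.

As $\bar M_\beta$ lies in an interval of length $1$, \eqref{eq_forced} implies $\E_\circ\bar M_\beta\ge-0.13-1/64>-1/6$ for both sides. This contradicts \eqref{eq_M}.
\end{proof}

\emph{Remark:} This network has $\log N=\Theta(\epsilon^{-1}\log\Delta)$. Hence the general bound $O(\epsilon^{-1}\log N)$ is tight at that size, even with bounded neighborhoods. By Theorem \ref{thm_upper}, larger networks are no worse, up to a constant factor.

\section{Regulated traffic}\label{sec_reg}

Under a policy that draws its schedules independently, some link of a large network is very likely to be unlucky. Deterministic guarantees need short sequences of schedules that are good for all links at once. We obtain them from the following lemma.

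\begin{lemma}\label{lem_sign}
Let $M$ be a power of two, and let $c_i\in[-1,1]^M$ for each link $i$. There are sign vectors $\chi_i\in\{-1,1\}^M$ such that
\begin{itemize}
\item[(a)] $\big|\sum_{t\le u}c_i(t)\chi_i(t)\big|=O(\sqrt{\Delta M})$ for every link $i$ and every $u\le M$;
\item[(b)] for neighbors $i$ and $j$, the vectors $\chi_i$ and $\chi_j$ differ in $O(\sqrt{\Delta M})$ coordinates.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app_sign}.
\end{proof}

\begin{theorem}\label{thm_frame}
There is $K=O(\Delta^{3/2})$, with $K\ge1$, such that the following holds. For every $s\in\Lambda$ and every power of two $T$, there are feasible schedules $x(1),\dots,x(T)$ with
\[
\Big|\sum_{t\le u}x_i(t)-us_i\Big|\le K\sqrt T,\qquad i\in\N,\ u\le T .
\]
\end{theorem}
\begin{proof}
Define the \emph{error} of a finite sequence of schedules as the maximum of the left side over all links and prefixes. Take a sequence $x$ of $2M$ feasible schedules with error $E$, where $M$ is a power of two. Apply Lemma \ref{lem_sign} with $c_i(t)=x_i(2t-1)-x_i(2t)$, and let
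\[
x'_i(t)=\tfrac12\big(x_i(2t-1)+x_i(2t)\big)+\tfrac12c_i(t)\chi_i(t),\qquad t\le M .
\]
Thus link $i$ copies slot $2t-1$ if $\chi_i(t)=1$, and slot $2t$ otherwise. By (a), $x'$ has error at most $E/2+O(\sqrt{\Delta M})$.

Now silence link $i$ in slot $t$ whenever some neighbor $j$ has $\chi_j(t)\ne\chi_i(t)$. A link that remains active copies the same slot as all its neighbors. So the new schedules are feasible by (L). By (b), their error is at most $E/2+O(\Delta^{3/2}\sqrt M)$.

By the law of large numbers, some infinite sequence of feasible schedules has time average $s$. Its first $2^kT$ terms have error $o(2^k)$ as $k\to\infty$. After $k$ halvings, we have $T$ feasible schedules with error at most
\[
o(1)+O(\Delta^{3/2})\sum_{l\ge0}2^{-l}\sqrt{2^lT}.
\]
For large $k$, this is $O(\Delta^{3/2}\sqrt T)$.
\end{proof}

A sequence of schedules \emph{serves $s$ with lag $B$} if $\sum_{t\in J}x_i(t)\ge|J|s_i-B$ for every link $i$ and interval $J$. If the arrivals obey \eqref{eq_reg} with this fixed $s$, then $Q_i(t)\le\sigma+B$ at all times.

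For unknown or changing rates, we use the \emph{gated policy}, which works in rounds. At the start of a round, it takes all packets left from earlier slots. It then runs a shortest nonempty sequence of feasible schedules that serves them all. It knows neither $\sigma$ nor $\epsilon$.

\begin{theorem}\label{thm_delay}
In every network with $|\N_i|\le\Delta$, the following hold.
\begin{itemize}
\item[1.] Every $s$ with slack $\epsilon$ is served with lag $O(\Delta^3/\epsilon)$ by a periodic sequence of feasible schedules with period $O(\Delta^3/\epsilon^2)$.
\item[2.] Under $(\sigma,\epsilon)$-regulated traffic, the gated policy delivers every packet within $O(\Delta^3/\epsilon^2+\sigma/\epsilon)$ slots.
\end{itemize}
\end{theorem}
\begin{proof}
For the first part, let $T$ be the least power of two with $T\ge K^2/\epsilon^2$. Apply Theorem \ref{thm_frame} to $s+\epsilon\one$, and repeat the resulting frame. A full frame serves link $i$ at least $Ts_i+\epsilon T-K\sqrt T\ge Ts_i$ times. An interval consists of full frames and at most two partial frames. Each partial frame falls short by at most $2K\sqrt T$. So the lag is at most $4K\sqrt T\le6K^2/\epsilon$.

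For the second part, let $T$ be the least power of two with $T\ge\max(4K^2/\epsilon^2,2\sigma/\epsilon)$. We show by induction that no round is longer than $T$. The first round has length one. The packets taken in a later round arrived during the preceding round. By \eqref{eq_reg}, link $i$ has at most $Ts_i+\sigma$ of them, for some $s$ with slack $\epsilon$. Theorem \ref{thm_frame}, applied to $s+\epsilon\one$, gives $T$ schedules that serve link $i$ at least $Ts_i+\epsilon T-K\sqrt T\ge Ts_i+\sigma$ times. This completes the induction. Every packet therefore leaves within $2T$ slots.
\end{proof}

\emph{Remark:} Theorem \ref{thm_frame} also applies to the maximizer of any utility function over $\Lambda$. Thus a frame of $O(\Delta^3/\epsilon^2)$ slots gives every link its utility-optimal rate, up to an additive $\epsilon$.

Both exponents of $\epsilon$ in the first part of Theorem \ref{thm_delay} are optimal.

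\begin{theorem}\label{thm_laglower}
For every sufficiently small $\epsilon$, there are a conflict graph with $|\N_i|\le5$ and a vector $s$ with slack $\epsilon$ such that the following holds. Any sequence of feasible schedules serving $s$ has lag $\Omega\big(\epsilon^{-1}\log^{-2}(1/\epsilon)\big)$. If it is periodic, its period is $\Omega\big(\epsilon^{-2}\log^{-2}(1/\epsilon)\big)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app_lag}.
\end{proof}

\section{Conclusions}\label{sec_conc}

When interference neighborhoods are bounded, full throughput is compatible with per-link guarantees that do not depend on the size of the network, whatever its topology. For random traffic with unknown rates, the optimal bound on the expected backlog is $\Theta(\epsilon^{-2}\log\Delta)$. For regulated traffic, deterministic deadlines are possible, and with known rates the optimal lag for fixed $\Delta\ge5$ is $1/\epsilon$ up to logarithmic factors. We have not determined the best dependence on $\Delta$ in the deterministic bounds. It also remains open whether the delay of order $\epsilon^{-2}$ can be reduced for regulated traffic whose rates change over time.

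\section{Appendix}

\subsection{A maximum principle}\label{app_max}

The following lemma bounds any number of functions simultaneously, with no loss for their number. Gradients and Hessians are taken in $z$.

\begin{lemma}\label{lem_max}
Let $f_1,\dots,f_n$ be smooth real functions of $(z,\tau)\in\R^D\times[0,1]$, with $f_c(0,0)\le0$ for all $c$. Suppose that at every point there is a matrix $Y$ with $D$ rows and $\|Y\|_F^2\le D$ such that, for all $c$,
\[
Y^{\top}\nabla f_c=0,\qquad \L f_c:=\partial_\tau f_c+\tfrac12\tr\big(Y^{\top}\nabla^2f_c\,Y\big)\le0 .
\]
Then some $z$ satisfies $f_c(z,1)\le1$ for all $c$.
\end{lemma}
\begin{proof}
Let $\theta=\ln(n+D+1)$, and define
\[
\Phi(z,\tau)=\sum_ce^{\theta f_c(z,\tau)}+\|z\|^2-(D+1)\tau .
\]
This function attains its minimum at some $(z^*,\tau^*)$, where $\nabla^2\Phi$ is positive semidefinite. Take the matrix $Y$ at this point. Since $Y^{\top}\nabla f_c=0$, the terms of order $\theta^2$ in $\L\Phi$ vanish. Hence
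\[
\partial_\tau\Phi\le\L\Phi=\theta\sum_ce^{\theta f_c}\L f_c+\|Y\|_F^2-(D+1)<0 .
\]
This forces $\tau^*=1$. Therefore $\sum_ce^{\theta f_c(z^*,1)}\le\Phi(0,0)+D+1\le e^\theta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_sign}}\label{app_sign}

If $M<\Delta$, any signs will do. An isolated link can choose its signs greedily, keeping its prefix sums in $[-1,1]$. So assume that $M\ge\Delta$ and that no link is isolated. We give each link a vector $z_i\in\R^M$, whose signs will be $\chi_i$. Put
\[
\eta=\sqrt{\Delta/M}\le1,\qquad v=v(\tau)=1-\tau+\eta^2 .
\]

\emph{Smoothed signs:} Let $\psi(p,\tau)=\E\sgn(p+\xi)$, where $\xi$ is a centered Gaussian with variance $v$ and density $\varphi_v$. Primes denote derivatives in $p$. Since $\psi'=2\varphi_v$,
\begin{equation}\label{eq_psi}
\partial_\tau\psi+\tfrac12\psi''=0,\qquad|\psi'|\le v^{-1/2},\qquad|\psi''|\le1/v .
\end{equation}
Let $(\xi_1,\xi_2)$ be a centered Gaussian pair with variances $v$ and covariance $1-\tau$. Its covariance determinant is $\eta^2(2v-\eta^2)\ge\eta^2v$. Define
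\[
\Gamma(p,q,\tau)=1-\E\big[\sgn(p+\xi_1)\sgn(q+\xi_2)\big].
\]
This function is smooth. Every entry of the covariance matrix has $\tau$-derivative $-1$, so
\begin{equation}\label{eq_heat}
\partial_\tau\Gamma+\tfrac12(\Gamma_{pp}+2\Gamma_{pq}+\Gamma_{qq})=0 .
\end{equation}

We next bound its second derivatives. The quantity $|\Gamma_{pq}|$ is four times a value of the joint density, so it is at most $1/(\eta\sqrt v)$. Also,
\[
\Gamma_p=-2\varphi_v(p)\,\E[\sgn(q+\xi_2)\mid\xi_1=-p].
\]
Conditionally, $\xi_2$ has mean $-p(1-\tau)/v$ and variance at least $\eta^2$. So the conditional expectation is $(1/\eta)$-Lipschitz in $p$, and $|\Gamma_{pp}|\le1/v+1/(\eta\sqrt v)$. Using $\eta\le\sqrt v$ and symmetry,
\begin{equation}\label{eq_second}
|\Gamma_{pp}|,\ |\Gamma_{pq}|,\ |\Gamma_{qq}|\le\frac2{\eta\sqrt v}.
\end{equation}
At the two ends of the time interval,
\begin{equation}\label{eq_ends}
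\Gamma(0,0,0)=\frac2\pi\arccos\frac1{1+\eta^2}\le2\eta,\qquad\Gamma(p,q,1)=1-\psi(p,1)\psi(q,1).
\end{equation}

\emph{Local functions:} For each edge $ij$ of $G$, let
\[
F_{ij}=\sum_{t\le M}\Gamma(z_i(t),z_j(t),\tau).
\]
Consider the levels $l\ge0$ with $M_l:=M/2^l\ge\Delta$. There are at most $1+\log_2(M/\Delta)$ of them. Let $\mathcal J_l$ be the partition of $\{1,\dots,M\}$ into $2^l$ intervals of length $M_l$, and let $\beta_l=1/(2\sqrt{M_l})\le1/2$. With $\psi_{it}=\psi(z_i(t),\tau)$, define
\[
H_{il}=\frac1{\beta_l}\ln\sum_{J\in\mathcal J_l}\ \sum_{\varsigma=\pm1}\ \prod_{t\in J}\big(1+\varsigma\beta_lc_i(t)\psi_{it}\big),\qquad H_i=\sum_lH_{il}.
\]

\emph{The matrix $Y$:} The vector $z_i$ appears in at most $\Delta$ of our functions, namely $H_i$ and the $F_{ij}$. At a given point, let $E_i$ be the orthogonal projection of $\R^M$ onto the span of their gradients with respect to $z_i$. Let $Y_i=I-E_i$, and stack the $Y_i$ into an $NM\times M$ matrix $Y$. Then $\|Y\|_F^2\le NM$, and $Y^{\top}$ annihilates the gradient of every $F_{ij}$ and every $H_i$. Moreover, $(E_i)_{tt}\ge0$ and
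\begin{equation}\label{eq_trace}
\sum_t(E_i)_{tt}\le\Delta,\qquad\sum_t|(E_iE_j)_{tt}|\le\|E_i\|_F\|E_j\|_F\le\Delta .
\end{equation}

\emph{Drift of $F_{ij}$:} We have
\[
\L F_{ij}=\sum_t\Big(\partial_\tau\Gamma+\tfrac12(Y_i)_{tt}\Gamma_{pp}+(Y_iY_j)_{tt}\Gamma_{pq}+\tfrac12(Y_j)_{tt}\Gamma_{qq}\Big),
\]
where the derivatives are evaluated at $(z_i(t),z_j(t),\tau)$. Subtract \eqref{eq_heat}, and note that $I-Y_iY_j=E_i+E_j-E_iE_j$. By \eqref{eq_second} and \eqref{eq_trace},
\begin{equation}\label{eq_driftF}
\L F_{ij}\le\frac{8\Delta}{\eta\sqrt v}.
\end{equation}

\emph{Drift of $H_i$:} Each product in $H_{il}$ has the form $U=\prod_{t\le M}(1+b_t\psi_{it})$, with $|b_t|\le\beta_l$. Put
\[
\gamma_t=\frac{b_t\psi'_{it}}{1+b_t\psi_{it}},\qquad\zeta_t=\frac{b_t\psi''_{it}}{1+b_t\psi_{it}} .
\]
Then $\partial_\tau U=-\frac12U\sum_t\zeta_t$, and the Hessian of $U$ in $z_i$ is $U\big(\gamma\gamma^{\top}+\diag(\zeta_t-\gamma_t^2)\big)$. Using $\gamma^{\top}Y_i\gamma\le\sum_t\gamma_t^2$, and then \eqref{eq_psi} and \eqref{eq_trace}, we get
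\[
\frac{2\L U}{U}\le\sum_t(E_i)_{tt}\big(\gamma_t^2+|\zeta_t|\big)\le\frac{\Delta(4\beta_l^2+2\beta_l)}v\le\frac{4\Delta\beta_l}v .
\]
At a given point $\L$ is linear, so the same bound holds for the sum $S$ of these products. Since $\L\ln S\le(\L S)/S$, we have $\L H_{il}\le2\Delta/v$. Thus
\begin{equation}\label{eq_driftH}
\L H_i\le\frac{2\Delta\,(1+\log_2(M/\Delta))}v .
\end{equation}

\emph{Applying the maximum principle:} From each $F_{ij}$ and $H_i$, subtract its value at $(0,0)$ and the integral over $[0,\tau]$ of its bound \eqref{eq_driftF} or \eqref{eq_driftH}. The resulting functions satisfy the hypotheses of Lemma \ref{lem_max}. We have $\int_0^1v^{-1/2}d\tau\le2$ and $\int_0^1v^{-1}d\tau=\ln(1+M/\Delta)$. The initial values are
\[
F_{ij}(0,0)\le2\eta M,\qquad H_i(0,0)=\sum_l2\sqrt{M_l}\,\ln2^{l+1}=O(\sqrt M).
\]
So there is a point $z$ at which, for $\tau=1$ and for all edges and links,
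\begin{align}
F_{ij}&\le2\eta M+16\Delta/\eta+1\le19\sqrt{\Delta M},\label{eq_finalF}\\
H_i&\le O\big(\sqrt M+\Delta\log^2(1+M/\Delta)\big)=O(\sqrt{\Delta M}).\label{eq_finalH}
\end{align}

\emph{Rounding:} Let $\chi_i(t)=1$ if $z_i(t)\ge0$, and $\chi_i(t)=-1$ otherwise. By \eqref{eq_ends}, the $t$-th term of $F_{ij}$ is $1-\psi_{it}\psi_{jt}\ge0$. It is at least $1$ when $\chi_i(t)\ne\chi_j(t)$, so \eqref{eq_finalF} proves (b). It is also at least $1-|\psi_{it}|=|\chi_i(t)-\psi_{it}|$. Since $i$ has a neighbor,
\begin{equation}\label{eq_round}
\sum_t|\chi_i(t)-\psi_{it}|\le19\sqrt{\Delta M}.
\end{equation}
The inequality $\ln(1+a)\ge a-a^2$, valid for $|a|\le1/2$, gives
\[
\max_{J\in\mathcal J_l}\Big|\sum_{t\in J}c_i(t)\psi_{it}\Big|\le H_{il}+\tfrac12\sqrt{M_l}.
\]
Every prefix is a disjoint union of at most one interval from each level and fewer than $2\Delta$ further indices. Hence
\[
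\Big|\sum_{t\le u}c_i(t)\psi_{it}\Big|\le H_i+O(\sqrt M)+2\Delta .
\]
Together with \eqref{eq_finalH} and \eqref{eq_round}, this proves (a). \qed

\subsection{Proof of Theorem \ref{thm_laglower}}\label{app_lag}

Let $T\ge2$ be an integer, to be chosen later. Take $2T$ complete binary trees of depth $h$. For each pair of trees $a<b$, add two \emph{test} links. The first is adjacent to an even-depth link of tree $a$ and an even-depth link of tree $b$. The second is adjacent to an even-depth link of tree $a$ and an odd-depth link of tree $b$. With $h=O(\log T)$, no tree link needs to be used twice, and then $|\N_i|\le5$.

Let $\nu$ be $1/2$ at tree links and $1/4$ at test links. In each tree, activate the even or the odd levels according to an independent fair coin. Activate a test link when both its neighbors are idle. This shows that $\nu\in\Lambda$. Take $s=\nu-\epsilon\one$.

Suppose that, in the first $T'\le T$ slots, each link $j$ is served at least $\nu_jT'-f$ times. On any tree edge, exactly one end is then active in all but at most $2f$ slots. Each root is idle in $T'/2\pm f$ slots. Apart from at most $4hf$ slots, the states of the two neighbors of a test link are determined by their roots and the parity of their depths.

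The two tests for the pair $a<b$ thus show that each of the patterns ``both roots idle'' and ``root $a$ idle, root $b$ active'' occurs at least $T'/4-(4h+1)f$ times. Their counts add up to at most $T'/2+f$. So both roots are idle in $T'/4\pm(4h+2)f$ slots. Let $\zeta_a\in\{-1,1\}^{T'}$ record the state of root $a$. These counts give
\[
|\langle\zeta_a,\zeta_b\rangle|\le(16h+12)f,\qquad a\ne b .
\]

We compare this with Welch's bound \cite{Welch}. The Gram matrix of $2T'$ of these vectors has trace $2T'^2$ and rank at most $T'$. Its squared entries therefore sum to at least $4T'^3$, of which the diagonal contributes $2T'^3$. So some $a\ne b$ have $\langle\zeta_a,\zeta_b\rangle^2\ge T'/2$. It follows that, for an absolute constant $0<c\le1$,
\begin{equation}\label{eq_welch}
f\ge c\sqrt{T'}/\ln T .
\end{equation}

Choose $T=\big\lfloor\big(c/(4\epsilon\ln(1/\epsilon))\big)^2\big\rfloor$, so that $\epsilon\sqrt T\ln T\le c/2$. A sequence with lag $B$ allows $T'=T$ and $f=\epsilon T+B$. Then \eqref{eq_welch} gives $B\ge c\sqrt T/(2\ln T)$, which is the first claim. A sequence of period $T'\le T$ that serves $s$ with finite lag allows $f=\epsilon T'$. This contradicts \eqref{eq_welch}, and the second claim follows. \qed

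\end{document}
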